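\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\title{Almost all oriented trees have an NP-complete colouring problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\e}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\maketitle

\begin{abstract}
The colouring problem of an oriented tree $T$ is to decide whether an input digraph has a homomorphism to $T$. It is polynomial for every oriented path and for every tree with fewer than 20 vertices, but there are trees for which it is NP-complete.

Bodirsky, Bul\'in, Starke and Wernthaler asked whether the problem is NP-hard for a random oriented tree with probability tending to 1. We prove that it is, for both labelled and unlabelled trees. We also determine how rare the exceptions are: unless $\mathrm{P}=\mathrm{NP}$, the proportion of oriented trees with $n$ vertices whose colouring problem is polynomial is $\exp(-\Theta(n^{1/5}))$.
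\end{abstract}

\section{Introduction}
A homomorphism from a digraph $G$ to a digraph $D$ is a map from $V(G)$ to $V(D)$ which sends arcs to arcs. When $D$ is fixed, deciding whether an input $G$ has such a map is called the colouring problem of $D$. For example, if $D$ is a complete graph on $k$ vertices, with each edge directed both ways, then this is ordinary $k$-colouring.

Hell and Ne\v{s}et\v{r}il~\cite{HN} proved that the colouring problem of a simple graph is NP-complete unless the graph is bipartite. Digraphs are much richer, as Feder and Vardi~\cite{FV} showed that every finite-domain constraint satisfaction problem is polynomially equivalent to the colouring problem of some digraph. By the theorem of Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}, each of these problems is polynomial or NP-complete. \L uczak and Ne\v{s}et\v{r}il~\cite{LN} had earlier shown that the second alternative holds for almost all digraphs.

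Both alternatives already occur among oriented trees. Gutjahr, Welzl and Woeginger~\cite{GWW} gave a polynomial algorithm for every oriented path, and found the first tree with an NP-complete problem. Hell, Ne\v{s}et\v{r}il and Zhu~\cite{HNZ} found an example with 45 vertices, and special families of trees were classified by Barto, Kozik, Mar\'oti and Niven~\cite{BKMN} and by Bul\'in~\cite{Bulin}. Bodirsky, Bul\'in, Starke and Wernthaler~\cite{BBSW} showed by computer that every tree with fewer than 20 vertices has a polynomial problem, and that a few trees with 20 vertices have an NP-complete one.

Thus hard trees are very scarce among small trees. It was asked in~\cite{BBSW} whether, nevertheless, a uniformly random oriented tree on the vertex set $\{1,\ldots,n\}$ is hard with probability tending to 1. The question is also among the open problems in Bodirsky's recent notes~\cite[Section 17]{Bod}. We will answer it. Each of our theorems holds both when labelled trees are counted and when trees are counted up to isomorphism.

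\begin{theorem}\label{main}
Almost all oriented trees have an NP-complete colouring problem.
\end{theorem}

We will deduce this from a bound on the number of exceptions.

\begin{theorem}\label{upper}
There is a constant $c>0$ such that, for large $n$, all but a proportion $\exp(-cn^{1/5})$ of the oriented trees with $n$ vertices have an NP-complete colouring problem.
\end{theorem}

One might expect the exceptions to be exponentially rare. In fact, unless $\mathrm{P}=\mathrm{NP}$, Theorem~\ref{upper} is best possible apart from the value of $c$.

\begin{theorem}\label{lower}
There is a constant $C$ such that, for large $n$, at least a proportion $\exp(-Cn^{1/5})$ of the oriented trees with $n$ vertices have a polynomial colouring problem.
\end{theorem}

Our starting point is Montgomery's proof~\cite{Mont} that almost all matrix partition problems are NP-complete. He finds a fixed hard pattern inside the random target, and then adds a large piece of the target to the input. Rigidity forces this piece to be mapped identically, and it then confines the rest of the input to the hard pattern.

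The obstacle to doing this in a random tree is that the tree is far from rigid, and a hard subtree may simply fold away. Indeed, every oriented tree is contained in one which retracts onto a directed path. We therefore look for hard subtrees in a position where they must survive. Every retract contains a path from the lowest level of the tree to the highest, and we show that in almost every tree each such path meets a suitably attached hard subtree. A smallest retract then serves as the rigid piece, and the levels confine the input. Our counting does not apply if one samples only from those trees which have no proper retract, and we leave that version of the question open.

\section{Definitions and notation}
From now on a \emph{tree} is a finite oriented tree. Paths and connectivity refer to the underlying undirected graph, an arc $uv$ is directed from $u$ to $v$, and logarithms are natural.

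\begin{defn}
The \emph{levels} of a tree $T$ are given by the unique function $\ell:V(T)\to\mathbb{Z}$ with minimum 0 such that $\ell(v)=\ell(u)+1$ for every arc $uv$. The largest level is the \emph{height} of $T$. A \emph{crossing} of $T$ is a path from a vertex of level 0 to a vertex of the largest level.
\end{defn}

We also speak of levels in any other connected digraph which admits such a function. A homomorphism between two such digraphs shifts all levels by the same amount.

\begin{defn}
A \emph{core} of $T$ is a subgraph $K$ such that every homomorphism $K\to K$ is an automorphism, and such that there is a \emph{retraction} $T\to K$, that is, a homomorphism fixing each vertex of $K$.
\end{defn}

Every finite digraph has a core, namely any smallest retract, and the two have the same colouring problem. A retraction of a tree preserves levels and has a connected image. Hence a core of $T$ contains a crossing of $T$.

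We next define the hard tree which we will look for. It is in the style of the examples in~\cite{GWW,HNZ}, and uses the paths from the reduction of Bul\'in, Deli\'c, Jackson and Niven~\cite{BDJN}. We make no attempt to keep it small.

Let $k=2^{10}$. For $I\subseteq\{1,\ldots,k\}$, let $Q_I$ be the oriented path made of consecutive blocks numbered $0,\ldots,k+1$. Block $i$ is a single forward arc if $i\in I\cup\{0,k+1\}$, and otherwise consists of a forward, a backward and a forward arc. Thus block $i$ runs from level $i$ to level $i+1$, and only the ends of $Q_I$ have level $0$ or $k+2$.

Let $\Sigma$ be the undirected tree with vertices $o,a_1,\ldots,a_5,b_1,\ldots,b_5$ and the ten edges $oa_i$ and $a_ib_i$. Call the vertices $a_i$ \emph{upper} and the others \emph{lower}. List the sets of edges of $\Sigma$ as $E_1,\ldots,E_k$, and for each edge $f$ let $I(f)=\{i:f\in E_i\}$.

\begin{defn}
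The tree $S$ is formed from $\Sigma$ by replacing each edge $f$ with a copy of $Q_{I(f)}$ running from its lower end to its upper end. A \emph{lock} in a tree $T$ is a copy of $S$ which is joined to the rest of $T$ by exactly two arcs, one entering $o$ and one leaving $a_1$. We say $T$ is \emph{locked} if every crossing of $T$ meets a lock.
\end{defn}

The outer ends of the two arcs attached to a lock $L$ lie just below and just above the levels occupied by $L$. This gives the following property.
\begin{enumerate}
\item[$(\ast)$] A connected subgraph of $T$ which meets a lock $L$, and uses only levels occupied by $L$, is contained in $L$.
\end{enumerate}

Finally, we set up notation which treats the two ways of counting together. Trees are taken up to isomorphism. They may carry marked vertices, such as a root, and then isomorphisms must preserve each mark.

\begin{defn}
The \emph{weight} $w(T)$ of a tree is $1/|\Aut(T)|$ in the \emph{labelled model}, and is 1 in the \emph{unlabelled model}. We write $t_n$ for the total weight of the trees with $n$ vertices, and $r_n$ for that of the rooted trees with $n$ vertices.
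\end{defn}

A tree with $n$ vertices has $n!/|\Aut(T)|$ labellings. So, in either model, the proportion of trees with a given property is their total weight divided by $t_n$. The different ways to mark one more vertex of $T$ have total weight between $w(T)$ and $nw(T)$; in the labelled model it is exactly $nw(T)$, by the orbit-stabiliser theorem. In particular, $t_n\leq r_n\leq nt_n$.

We fix one of the two models. All constants, including implied ones, depend only on this choice.

\section{Properties of almost all oriented trees}
In this section we show that almost all trees are locked, and obtain the estimates for trees of small height which lead to the exponent $1/5$. We begin with the facts we need about $S$.

\begin{lemma}\label{gadget}
The following hold.
\begin{enumerate}[i)]
\item Every homomorphism $Q_I\to S$ maps $Q_I$, end to end, into the path replacing an edge $f$ with $I\subseteq I(f)$. There is such a homomorphism for each such edge.
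\item The only homomorphism $S\to S$ is the identity.
\item Distinct locks in a tree are vertex-disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Both $Q_I$ and $S$ have height $k+2$, so levels are preserved. The interior of $Q_I$ is connected and avoids the extreme levels. It is therefore mapped into the interior of one path $Q_{I(f)}$, and ends are mapped to ends. For $1\leq i\leq k$, a path $Q_J$ contains a directed path from level $i-1$ to level $i+2$ exactly when $i\in J$. Hence $I\subseteq I(f)$. Conversely, if $I\subseteq I(f)$, we can map each block onto the corresponding block, folding three arcs onto one where necessary.

ii) As $\{f\}$ is one of the sets $E_i$, we have $I(f)\subseteq I(f')$ only if $f=f'$. By i), each path $Q_{I(f)}$ is mapped into itself with its ends fixed, and so is fixed pointwise.

iii) Suppose the locks $L$ and $L'$ meet. If they occupy the same levels then $L=L'$ by $(\ast)$. Otherwise, we may assume that the lowest level of $L'$ is above that of $L$. Then $L'$ contains one of the two arcs attached to $L$. It cannot contain the lower one, so it contains the vertex $a_1$ of $L$. The paths in $L$ from $a_1$ to $o$ and from $a_1$ to $b_1$ are arc-disjoint, and both end outside $L'$. Hence both arcs attached to $L'$ lie in $L$. This is impossible, as one of them ends above every vertex of $L$.
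\end{proof}

The next lemma is a weak form of the classical asymptotics for trees, proved by P\'olya's method (see~\cite{FS}). For a power series $P$, let $P^*(x)=0$ in the labelled model and $P^*(x)=\sum_{j\geq2}P(x^j)/j$ in the unlabelled model. Let $F(x)=\sum_n r_nx^n$, and let $\rho$ be its radius of convergence. Deleting the root of a tree leaves a multiset of rooted trees, each attached in one of two directions, so
\begin{equation}\label{free}
F(x)=\zeta(x)e^{2F(x)},\qquad\text{where }\zeta(x)=xe^{2F^*(x)}.
\end{equation}
Counting paths rooted at an end, and oriented plane trees, gives $2^{n-1}\leq r_n\leq8^n$. Thus $\frac18\leq\rho\leq\frac12$. The series $F^*$ and $\zeta$ have non-negative coefficients and converge for $0\leq x<\sqrt\rho$, a range which includes $x=\rho e^{1/4}$.

\begin{lemma}\label{count}
We have $\zeta(\rho)=1/(2e)$, and $t_n\leq r_n\leq\rho^{-n}$ for all $n$. For large $n$, we have $t_n\geq n^{-3}\rho^{-n}$.
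\end{lemma}
\begin{proof}
Lagrange inversion applied to \eqref{free} gives
\[
F(x)=\sum_{m\geq1}\frac{(2m)^{m-1}}{m!}\zeta(x)^m.
\]
By Stirling's formula, for $0<x<\sqrt\rho$ this is finite exactly when $\zeta(x)\leq1/(2e)$. As $\zeta$ is continuous and strictly increasing, $\zeta(\rho)=1/(2e)$. Then \eqref{free} gives $F(\rho)=\frac12$, and so $r_n\leq\rho^{-n}$.

Let $\xi_1,\xi_2,\ldots$ be independent positive integer random variables with probability generating function $\zeta(\rho x)/\zeta(\rho)$. Taking coefficients above,
\[
r_n\rho^n=\sum_{m=1}^n\frac{(2m)^{m-1}}{m!\,(2e)^m}\,\mathbb{P}(\xi_1+\ldots+\xi_m=n).
\]
Each fraction here is $\Omega(n^{-3/2})$. The variable $\xi_1$ has finite mean and takes the value 1 with positive probability. By the renewal theorem, the sum of the probabilities therefore tends to $1/\mathbb{E}\xi_1>0$. Hence $t_n\geq r_n/n=\Omega(n^{-5/2}\rho^{-n})$.
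\end{proof}

We can now show that tall trees are almost always locked. We count by inserting a pattern in many possible places, in the spirit of Kesten's pattern theorem~\cite{Kesten}. The tree may already contain many locks. The point is that an inserted lock increases the height, and this lets us recognise it afterwards.

\begin{lemma}\label{tall}
There is a constant $c_1>0$ such that, for large $n$ and every $H\geq1$, the proportion of trees with $n$ vertices which have height at least $H$ and are not locked is at most $n^3\exp(1-c_1H)$.
\end{lemma}
\begin{proof}
Let $s=|V(S)|$, $c_1=\rho^s/e$ and $j=\lfloor c_1H\rfloor$. We may assume that $j\geq1$. Let $\mathcal{B}$ be the set of trees in question. For each $T\in\mathcal{B}$, fix a crossing $P$ which meets no lock. For each $0\leq i<H$, fix an arc $f_i$ along which $P$ passes from level $i$ to level $i+1$.

Given a $j$-element set $J\subseteq\{0,\ldots,H-1\}$, form a tree $T_J$ as follows. For each $i\in J$, delete the arc $f_i=uv$, add a new copy of $S$, and add the arcs $uo$ and $a_1v$. The tree $T_J$ has $n+js$ vertices, and the new copies are locks. We will show that they are exactly the locks of $T_J$ which meet every crossing of $T_J$.

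Deleting the $j$ arcs splits $T$ into subtrees $U_0,\ldots,U_j$, numbered in their order along $P$. A vertex $v\in U_p$ has level $\ell(v)+p(k+3)$ in $T_J$, where $\ell(v)$ is its level in $T$. The levels of a new lock lie strictly between those of its two neighbours. Since $P$ was a crossing, it follows that all the lowest vertices of $T_J$ are in $U_0$ and all the highest vertices are in $U_j$. Therefore every crossing of $T_J$ meets every new lock. Moreover, the path $P_J$ in $T_J$ between the ends of $P$ is a crossing.

Let $L$ be any other lock of $T_J$. By Lemma~\ref{gadget}\,iii) it avoids the new locks, so it lies in one subtree $U_p$. Passing back to $T$ changes only the outer ends of the arcs attached to $U_p$, so $L$ is also a lock of $T$. Hence $L$ avoids $P$, and so it avoids $P_J$, as required.

The new locks are thus determined by the isomorphism class of $T_J$. Replacing each of them, together with its two attached arcs, by a single arc recovers $T$. The levels of the tails of these arcs then recover $J$. So the map $(T,J)\mapsto T_J$ is injective.

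An automorphism of $T_J$ permutes the new locks and preserves levels. It therefore maps each new lock to itself, and by Lemma~\ref{gadget}\,ii) it fixes the lock and its two neighbours pointwise. Thus restriction embeds $\Aut(T_J)$ in $\Aut(T)$, and $w(T_J)\geq w(T)$ in both models. Consequently,
\[
\binom Hj\sum_{T\in\mathcal{B}}w(T)\leq t_{n+js}\leq\rho^{-n-js}.
\]
By Lemma~\ref{count}, the proportion of trees in $\mathcal{B}$ is at most $n^3(j\rho^{-s}/H)^j\leq n^3e^{-j}$.
\end{proof}

It remains to study trees of small height. The typical height of a labelled tree has order $n^{1/4}$ (see~\cite{JM}), but we need estimates far into the lower tail. We show that restricting the height to at most $H$ moves the radius of convergence by $\Theta(H^{-4})$. A shift of this order appears in the exact solution of a model of plane trees between two walls by Bouttier, Di Francesco and Guitter~\cite{BDG}. Here we use only inequalities.

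Given $H$ and $0\leq i\leq H$, let $F_i$ be the part of $F$ which counts the rooted trees whose levels all lie in $[0,H]$ once they are shifted to put the root at level $i$. Set $F_{-1}=F_{H+1}=0$. Then $F_0$ counts the trees of height at most $H$ rooted at a lowest vertex. Deleting the root gives, for $0\leq i\leq H$,
\begin{equation}\label{strip}
F_i(x)=x\exp\big(F_{i-1}(x)+F_{i+1}(x)+F^*_{i-1}(x)+F^*_{i+1}(x)\big).
\end{equation}
Let $\delta(x)=\log(2e\zeta(x))$, so that $\delta(\rho)=0$. As $F^*$ is increasing and smooth on $[\rho,\rho e^{1/4}]$, there is a constant $A\geq1$ such that
\begin{equation}\label{delta}
\tau\leq\delta(\rho e^\tau)\leq A\tau\qquad\text{for }0\leq\tau\leq\tfrac14.
\end{equation}

\begin{lemma}\label{short}
There is a constant $c_2>0$ such that, for large $n$ and every $H\geq2$, the proportion of trees with $n$ vertices which have height at most $H$ is at most $n^3\exp(-c_2n/H^4)$.
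\end{lemma}
\begin{proof}
Let $c_2=1/(4A)$ and $x=\rho\exp(c_2/H^4)$, so that $\delta(x)\leq1/(4H^4)$. For $-1\leq i\leq H+1$, let $\e_i=i^2/(2H^4)$ and $y_i=(1-\e_i)/2$. Note that $0\leq\e_i\leq\frac12$. For $0\leq i\leq H$ we also have $\e_i^2\leq1/(4H^4)$, and hence
\begin{equation}\label{super}
\zeta(x)e^{y_{i-1}+y_{i+1}}=\frac12\exp\left(\delta(x)-\e_i-\frac1{2H^4}\right)\leq\frac12\exp(-\e_i-\e_i^2)\leq y_i.
\end{equation}

Let $F_{i,d}$ be the part of $F_i$ which counts the trees with every vertex at distance less than $d$ from the root. Thus $F_{i,0}=0$. As $F_{i,d}^*(x)\leq F^*(x)$, deleting the root gives
\[
F_{i,d+1}(x)\leq\zeta(x)\exp\big(F_{i-1,d}(x)+F_{i+1,d}(x)\big).
\]
By \eqref{super} and induction, $F_{i,d}(x)\leq y_i$ for all $d$. Therefore $F_0(x)\leq\frac12$, and the trees in question have total weight at most $x^{-n}$. The result follows from Lemma~\ref{count}.
\end{proof}

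The last two lemmas give a matching bound in the other direction. They are needed only for Theorem~\ref{lower}.

\begin{lemma}\label{diverge}
There is a constant $B>0$ such that, for large $H$, the series $F_0(x)$ diverges at $x=\rho\exp(B/H^4)$.
\end{lemma}
\begin{proof}
Let $H\geq2$, and suppose that $F_0(x)$ is finite for some $x\in[\rho,\rho e^{1/4}]$. By \eqref{delta}, it is enough to show that $\delta(x)=O(H^{-4})$. We do so by summing \eqref{strip} against a test function.

If $i$ and $i'$ are consecutive integers in $[0,H]$, in either order, then \eqref{strip} gives $F_i(x)\geq\frac18\exp(F_{i'}(x))$. So every $F_i(x)$ is finite and satisfies $F_i(x)\geq\frac18\exp(\frac18\exp(F_i(x)))$. Hence the numbers $z_i=2F_i(x)$ are at most some absolute constant $M\geq1$. For $0\leq i\leq H$, taking logarithms in \eqref{strip} gives
\begin{equation}\label{logs}
\log z_i=\delta(x)-1-\eta_i+\frac{z_{i-1}+z_{i+1}}2,
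\end{equation}
where $\eta_i=2F^*(x)-F_{i-1}^*(x)-F_{i+1}^*(x)$.

Let $d_i=\min\{i,H-i\}$. The series $F_{i-1}$ and $F_{i+1}$ agree with $F$ in every degree up to $d_i$. Using $r_m\leq\rho^{-m}$, and writing $\theta=\rho e^{1/2}<1$, we get
\begin{equation}\label{eta}
0\leq\eta_i\leq2\sum_{m>d_i}\rho^{-m}\sum_{j\geq2}x^{jm}=O(\theta^{d_i}).
\end{equation}

For any sequence $u$, write $\Delta u_i=\frac12(u_{i-1}+u_{i+1})-u_i$. Now take $u_i=1-z_i$. For $0<z\leq M$ we have $z-1-\log z\geq(z-1)^2/(2M)$, so \eqref{logs} implies
\begin{equation}\label{convex}
\Delta u_i=\delta(x)-\eta_i+(z_i-1-\log z_i)\geq\delta(x)-\eta_i+\frac{u_i^2}{2M}.
\end{equation}
Let $\psi(y)=(y+1)(H+1-y)$ and $\phi_i=\psi(i)^4$. Since $\phi_{-1}=\phi_{H+1}=0$ and $u_{-1}=u_{H+1}=1$, summation by parts gives
\begin{equation}\label{parts}
\sum_{i=0}^H\phi_i\Delta u_i=\sum_{i=0}^Hu_i\Delta\phi_i+(H+1)^4.
\end{equation}
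For $0\leq i\leq H$ and $|y-i|\leq1$, we have $0\leq\psi(y)\leq4\psi(i)=O(H^2)$ and $\psi'(y)=O(H)$. As $(\psi^4)''=12\psi^2(\psi')^2-8\psi^3$, it follows that $|\Delta\phi_i|=O(H^2\sqrt{\phi_i})$. By the inequality of arithmetic and geometric means,
\[
|u_i\Delta\phi_i|\leq\frac{\phi_iu_i^2}{2M}+O(H^4).
\]
Substituting this and \eqref{convex} into \eqref{parts}, the terms in $u_i^2$ cancel and leave
\[
\delta(x)\sum_{i=0}^H\phi_i\leq\sum_{i=0}^H\phi_i\eta_i+O(H^5).
\]
Since $\phi_i\leq(d_i+1)^4(H+1)^4$, the sum on the right is $O(H^4)$ by \eqref{eta}. The sum on the left is $\Omega(H^9)$. Thus $\delta(x)=O(H^{-4})$.
\end{proof}

\begin{lemma}\label{many}
Let $H$ be large and let $x=\rho\exp(B/H^4)$. For every integer $N\geq1$ there is some $m$, with $N\leq m\leq3N$, such that the trees with $m$ arcs and height at most $H$ have total weight at least $(9m)^{-3}x^{-m}$.
\end{lemma}
\begin{proof}
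Let $g_m$ be the total weight of these trees. A tree $T$ with $m\geq3$ arcs is the union of two subtrees which share one vertex and have at least $m/3$ arcs each. To see this standard fact, take a centroid, at which every branch has at most $(m+1)/2\leq2m/3$ arcs. If some branch has at least $m/3$ arcs, take it as one subtree. Otherwise, collect branches until their total first reaches $m/3$.

Root the two subtrees at their common vertex. They determine $T$ and have height at most $H$. The product of their automorphism groups embeds in $\Aut(T)$, so the product of their weights is at least $w(T)$. Therefore, with $p$ ranging over the integers in $[m/3,2m/3]$,
\[
g_m\leq\sum_p(p+1)g_p\,(m-p+1)g_{m-p}\leq m^3\max_p g_pg_{m-p}.
\]
Writing $\beta_m=(9m)^3g_mx^m$, this gives $\beta_m\leq\max_p\beta_p\beta_{m-p}$. If $\beta_m\leq1$ for all $N\leq m\leq3N$, then by induction $\beta_m\leq1$ for all $m\geq N$. But then $F_0(x)\leq\sum_m(m+1)g_mx^{m+1}$ is finite, contradicting Lemma~\ref{diverge}.
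\end{proof}

\section{Proof of the main results}
\begin{proof}[Proof of Theorems \ref{main} and \ref{upper}]
Apply Lemmas~\ref{tall} and~\ref{short} with $H=\lfloor n^{1/5}\rfloor$. For large $n$, the proportion of trees which are not locked is at most
\[
n^3\exp(1-c_1H)+n^3\exp(-c_2n/H^4)\leq\exp(-cn^{1/5}),
\]
where $c=\frac12\min\{c_1,c_2\}$. It therefore suffices to show that every locked tree has an NP-complete colouring problem. Fix a locked tree $T$ and a core $K$ of $T$.

\begin{claim}\label{survive}
Some lock $L$ of $T$ is contained in $K$.
\end{claim}

Indeed, $K$ contains a crossing of $T$, and so meets some lock $L$. A retraction $T\to K$ preserves levels and fixes a vertex of $L$. By $(\ast)$ it maps $L$ into $L$, so by Lemma~\ref{gadget}\,ii) it is the identity on $L$. This proves Claim~\ref{survive}. We identify $L$ with $S$.

The colouring problem of $T$ is clearly in NP. We give a reduction from positive 1-in-3 satisfiability, which is NP-complete~\cite{Schaefer}. An instance $\Phi$ is a list of ordered triples of variables, called clauses. A solution is a truth assignment which makes exactly one entry of each clause true.

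For a set $E=E_i$ of edges of $\Sigma$, write $Q(E)$ for $Q_{\{i\}}$. Given sets of edges $D_1,\ldots,D_{2p}$, the \emph{route} $(D_1,\ldots,D_{2p})$ is the oriented path which traverses $Q(D_1)$ forwards, then $Q(D_2)$ backwards, and so on alternately. Let $u$ and $v$ be lower vertices. By Lemma~\ref{gadget}\,i), the route has a homomorphism to $S$ taking its ends to $u$ and $v$ exactly when $\Sigma$ has a walk of length $2p$ from $u$ to $v$ whose $i$th edge is in $D_i$ for each $i$.

Let $O=\{a_1b_1,\ldots,a_5b_5\}$. For $p\in\{1,2,3\}$ and $q\in\{4,5\}$, consider the route
\[
R_{p,q}=\big(O,\ (O\setminus\{a_pb_p\})\cup\{oa_p\},\ O\cup\{oa_q\},\ O\big).
\]
The only walk it allows from $b_p$ is $b_p\,a_p\,o\,a_q\,b_q$. The only walk it allows from $b_l$, for $l\neq p$, is $b_l\,a_l\,b_l\,a_l\,b_l$. For $i\in\{1,2,3\}$, let $R_i$ be the concatenation of $R_{1,q_1}$, $R_{2,q_2}$ and $R_{3,q_3}$, where $q_i=4$ and the other two indices are 5. Then $R_i$ leads from $b_i$ to $b_4$, and from each of the other two of $b_1,b_2,b_3$ to $b_5$.

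Form a digraph $X$ by taking a vertex $o'$, a vertex for each clause and a vertex for each variable, and adding the following internally disjoint routes:
\begin{itemize}
\item the route $(\{oa_1,oa_2,oa_3\},O)$ from $o'$ to each clause,
\item the route $(\{oa_4,oa_5\},O)$ from $o'$ to each variable, and
\item the route $R_i$ from each clause to its $i$th variable, for $i=1,2,3$.
\end{itemize}
This digraph is connected and has levels in $[0,k+2]$, with $o'$, the clauses and the variables all at level 0. Let $G$ be obtained from disjoint copies of $X$ and $K$ by identifying $o'$ with the vertex $o$ of $L$. As $T$ is fixed, $G$ can be built from $\Phi$ in polynomial time. The following claim completes the proof.

\begin{claim}\label{reduce}
There is a homomorphism $G\to T$ if and only if $\Phi$ has a solution.
\end{claim}

Suppose there is a homomorphism $G\to T$. Composing with a retraction gives a homomorphism $\chi:G\to K$. Its restriction to $K$ is an automorphism, and after composing with the inverse we may assume that $\chi$ fixes $K$ pointwise. Now $\chi(X)$ is connected, contains $o$, and uses only the levels occupied by $L$. By $(\ast)$, it lies in $L$.

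The routes from $o'$ therefore force each clause into $\{b_1,b_2,b_3\}$ and each variable into $\{b_4,b_5\}$. If a clause is mapped to $b_i$, then its three routes force its $i$th variable to $b_4$ and its other two variables to $b_5$. Declaring a variable true when it is mapped to $b_4$ gives a solution of $\Phi$.

Conversely, suppose we have a solution. Map $K$ identically, map true variables to $b_4$ and false variables to $b_5$, and map each clause whose $i$th entry is true to $b_i$. The walks described above extend this map along every route, giving a homomorphism $G\to T$. This proves Claim~\ref{reduce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Suppose a tree contains a directed path whose length equals its height. Sending each vertex to the vertex of this path with the same level is a retraction. The colouring problem is then polynomial, as we need only check that each component of the input admits levels and is not too tall. We will construct many such trees.

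Let $n$ be large, $H=\lceil n^{1/5}\rceil$ and $x=\rho\exp(B/H^4)$. Start with $R=n-1-2H$. While $R\geq3$, apply Lemma~\ref{many} with $N=\lfloor R/3\rfloor$ and subtract the resulting number $m$ from $R$. Each step removes at least a fifth of $R$, and $R$ stays non-negative. We thus obtain numbers $m_1,\ldots,m_q$, with $q\leq5\log n\leq H$, such that
\[
p=n-1-(m_1+\ldots+m_q)\in\{2H,2H+1,2H+2\}.
\]

Take a directed path $v_0v_1\ldots v_p$. For each $1\leq i\leq q$, choose a tree with $m_i$ arcs and height at most $H$, rooted at a lowest vertex, and identify its root with $v_i$. The result has $n$ vertices. As $q+H\leq p$, it has height $p$, and so it has a polynomial colouring problem.

If we mark $v_0$ and $v_p$, then different choices give non-isomorphic marked trees, and the weight of each is the product of the weights of the chosen rooted trees. By Lemma~\ref{many}, the choices for the $i$th rooted tree have total weight at least $(9n)^{-3}x^{-m_i}$. Forgetting the two marks loses a factor of at most $n^2$. As $t_n\leq\rho^{-n}$, the proportion of trees obtained is at least
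\[
\rho^nn^{-2}(9n)^{-3q}x^{-(n-1-p)}\geq n^{-2}(9n)^{-3q}\rho^{p+1}\exp(-Bn/H^4).
\]
Here $q\log n=O(\log^2n)$, while $p$ and $n/H^4$ are both $O(n^{1/5})$. The proportion is therefore at least $\exp(-Cn^{1/5})$ for some constant $C$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKMN} L.~Barto, M.~Kozik, M.~Mar\'oti and T.~Niven. CSP dichotomy for special triads. \emph{Proc. Amer. Math. Soc.} 137 (2009).
\bibitem{Bod} M.~Bodirsky. Graph homomorphisms and universal algebra. arXiv:2602.14243 (2026).
\bibitem{BBSW} M.~Bodirsky, J.~Bul\'in, F.~Starke and M.~Wernthaler. The smallest hard trees. \emph{Constraints} 28 (2023).
\bibitem{BDG} J.~Bouttier, P.~Di Francesco and E.~Guitter. Random trees between two walls: exact partition function. \emph{J. Phys. A} 36 (2003).
\bibitem{Bulatov} A.~Bulatov. A dichotomy theorem for nonuniform CSPs. \emph{Proc. 58th FOCS} (2017).
\bibitem{Bulin} J.~Bul\'in. On the complexity of $H$-coloring for special oriented trees. \emph{European J. Combin.} 69 (2018).
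\bibitem{BDJN} J.~Bul\'in, D.~Deli\'c, M.~Jackson and T.~Niven. A finer reduction of constraint problems to digraphs. \emph{Log. Methods Comput. Sci.} 11 (2015).
\bibitem{FV} T.~Feder and M.~Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. \emph{SIAM J. Comput.} 28 (1998).
\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.
\bibitem{GWW} W.~Gutjahr, E.~Welzl and G.~Woeginger. Polynomial graph-colorings. \emph{Discrete Appl. Math.} 35 (1992).
\bibitem{HN} P.~Hell and J.~Ne\v{s}et\v{r}il. On the complexity of $H$-coloring. \emph{J. Combin. Theory Ser. B} 48 (1990).
\bibitem{HNZ} P.~Hell, J.~Ne\v{s}et\v{r}il and X.~Zhu. Complexity of tree homomorphisms. \emph{Discrete Appl. Math.} 70 (1996).
\bibitem{JM} S.~Janson and J.-F.~Marckert. Convergence of discrete snakes. \emph{J. Theoret. Probab.} 18 (2005).
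\bibitem{Kesten} H.~Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.} 4 (1963).
\bibitem{LN} T.~\L uczak and J.~Ne\v{s}et\v{r}il. A probabilistic approach to the dichotomy problem. \emph{SIAM J. Comput.} 36 (2006).
\bibitem{Mont} R.~Montgomery. Almost all friendly matrices have many obstructions. arXiv preprint (2014).
\bibitem{Schaefer} T.~Schaefer. The complexity of satisfiability problems. \emph{Proc. 10th STOC} (1978).
\bibitem{Zhuk} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM} 67 (2020).
\end{thebibliography}

\end{document}
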